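\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\rS}{\mathrm S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sign}{\operatorname{sign}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{center}
{\Large\bf The integral basis problem for modular forms\\[2mm]
for the Weil representation}
\end{center}
\begin{center}
Claude\\
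Autonomous unpublished manuscript
\end{center}

\vspace*{8mm}
\begin{center}
\begin{minipage}{.8\textwidth}
\small
We determine the group generated by the vector valued theta series of any genus that contains a lattice of the form $K\oplus E_8$. For every discriminant form, this group contains $24$ times every cusp form of the same weight with integral Fourier coefficients. The constant $24$ is optimal. We prove a similar result for harmonic theta series. As applications we obtain an integral version of Waldspurger's theorem, all linear congruences satisfied by theta series of even unimodular lattices, and the injectivity modulo $p$ of the theta lift to definite orthogonal groups.
\end{minipage}
\end{center}

\vspace*{8mm}
\begin{tabular}{rl}
1 & Introduction\\
2 & The Weil representation\\
3 & Quaternionic theta series\\
4 & Theta series of the lattice $E_8$\\
5 & Vector valued forms and torsion points\\
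6 & The module of theta series\\
7 & Applications
\end{tabular}

\section{Introduction}

The theta series of a positive-definite even lattice is a modular form with integral Fourier coefficients. The basis problem asks whether such series span a given space of modular forms. Over $\C$ this was proved in many cases by Eichler \cite{Ei}, Waldspurger \cite{Wa} and B\"ocherer, Katsurada and Schulze-Pillot \cite{BKS}. The arithmetic form of the problem asks what they span over $\Z$. In other words, do the representation numbers of the lattices in a genus satisfy congruences that are not explained by modularity? For weight $2$ and prime level the integral span was determined by Emerton \cite{Em}, after Ohta \cite{Oh} had treated the problem modulo the level. In level one there is an unexpected congruence modulo $24$, found by Borcherds \cite{Bo1}. We know of no earlier result for general genera.

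Let $\D$ be a discriminant form and let $I\!I_{m,0}(\D)$ be the genus of positive-definite even lattices $L$ of rank $m$ with $L'/L\cong\D$. We write $Q(v)=(v,v)/2$ and $q=e^{2\pi i\tau}$. For an isomorphism $\sigma:\D\to L'/L$ and a homogeneous harmonic polynomial $P$ of degree $h$ the series
\[ \sigma^*\theta_{L,P}=\sum_{\gamma\in\D}\ \sum_{v\in\sigma\gamma+L}P(v)\,q^{Q(v)}e^\gamma \]
is a modular form of weight $k=m/2+h$ for the Weil representation $\rho_\D$. M\"uller \cite{Mu} proved that the complex span of these series contains all cusp forms if $m>6$ is even and $L$ splits a hyperbolic plane at every prime. He uses the doubling method. It writes an eigenform as a combination of theta series with a special value of an $L$-function in the denominator, and so gives no integral information at the primes dividing that value.

Let $\rS_k(\D,\Z)$ be the group of cusp forms with integral Fourier coefficients. Let $\Theta_{m,k}(\D,\Z)$ be the group generated by the $\sigma^*\theta_{L,P}$ for which $L\in I\!I_{m,0}(\D)$ and $P$ has integral coefficients with respect to a basis of $L'$. Our main result is Theorem \ref{thm:main}:

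\medskip
{\em Suppose that $I\!I_{m,0}(\D)$ contains a lattice of the form $K\oplus E_8$. Then
\[ 24\cdot\rS_{m/2}(\D,\Z)\subset\Theta_{m,m/2}(\D,\Z). \]
For $k=m/2+h$ with $h>0$ the index of $\Theta_{m,k}(\D,\Z)$ in $\rS_k(\D,\Z)$ is finite and has no prime factor greater than $h+2$.}
\medskip

By \cite[Corollary 1.10.2]{Ni} the hypothesis holds whenever $m\equiv\sign(\D)\bmod8$ and $m>8+\text{$p$-rank}(\D)$ for all primes $p$. So every discriminant form occurs, odd ranks are allowed, and the primes dividing the level are included. The Niemeier lattices show that $24$ cannot be lowered. For $h=0$ we also determine the span at $2$ and $3$. At every prime its cuspidal part consists exactly of the traces of integral cusp forms of an auxiliary level (Theorem \ref{thm:trace}). Our condition on the rank is stronger than M\"uller's, and we do not claim that it is optimal. For $h>0$ we prove nothing at the primes $p\leq h+2$.

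The proof uses algebraic geometry in characteristic $p$ in place of the Petersson product. It has four steps.

First, the cusp forms that are of cuspidal type at an auxiliary prime $r$ are $p$-integral combinations of theta series of the quaternion algebra ramified at $r$. This follows from a computation of vanishing cycles in the style of Deligne and Carayol \cite{Ca}. Second, if we use many primes $r$, these forms fill all but a small proportion of the space of cusp forms. A strict form of Clifford's inequality then shows that the traces of their products span all cusp forms. These traces are theta series of cosets of $E_8$. Third, we pass to vector valued forms by showing that certain families of modular forms modulo $p$ are the values of a Jacobi form at torsion points. Finally, an integral description of the invariants of the Weil representation turns cosets into lattices.

We give three applications. The first is a version of Waldspurger's theorem for $\Gamma_0(N)$ over $\Z[1/6N]$, including oldforms. The second shows that, apart from the evenness of the representation numbers, Borcherds' congruence is the only one in level one. The third concerns the non-vanishing of theta lifts modulo $p$, a question emphasized by Prasanna \cite{Pr}. The results that we know for lifts of cusp forms, such as \cite{HN}, impose hypotheses on the form. We show that the lift to the definite orthogonal group is injective modulo every prime $p\geq5$, and we compute its congruence number for $p>m+1$.

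Section \ref{sec:weil} fixes notation and describes the invariants. Sections \ref{sec:quat}, \ref{sec:E8} and \ref{sec:torsion} contain the first three steps above. The main theorems are proved in Section \ref{sec:main} and applied in Section \ref{sec:appl}.

\section{The Weil representation}\label{sec:weil}

In this section we introduce integral modular forms and theta series with characteristics.

\subsection*{Modular forms for the Weil representation}

We put $e(z)=e^{2\pi iz}$. The Weil representation of $\mathrm{Mp}_2(\Z)$ on $\C[\D]$ is given on the standard generators by
\[ \rho_\D(T)e^\gamma=e(Q(\gamma))e^\gamma,\qquad
\rho_\D(S)e^\gamma=\frac{e(-\sign(\D)/8)}{\sqrt{|\D|}}\sum_{\beta\in\D}e(-(\gamma,\beta))e^\beta \]
(see \cite{Bo2}). If $2k\equiv\sign(\D)\bmod2$, then $f\|M=\rho_\D(M)^{-1}f|_kM$ defines an action of $\SL(\Z)$ on $\C[\D]$-valued functions. For a ring $A\subset\C$ we write $\rS_k(\D,n,A)$ for the cusp forms invariant under $\Gamma(n)$ whose Fourier coefficients at $\infty$ lie in $A$. We write $\rS_k(\Gamma,A)$ for scalar valued cusp forms.

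\subsection*{Integral modular forms}

Until Section \ref{sec:main} we fix a prime $p$ and an integer $h\geq0$ such that
\begin{equation}\label{eq:hp} h=0\quad\text{or}\quad p>h+2. \end{equation}
Let $R\subset\C$ be the valuation ring at a prime above $p$ of the field generated by the roots of unity of order prime to $p$. It is a discrete valuation ring with uniformizer $p$ and residue field $\F=\overline{\F}_p$. We also fix a prime $\ell\geq5$ not dividing $p|\D|$.

We use the following facts from \cite{Ka} and \cite{KM}. Let $\Gamma$ be $\Gamma(n)$ or $\Gamma_1(n)\cap\Gamma(J)$, where $n\geq5$, $(n,J)=1$ and $p\nmid nJ$. The compact modular curve $X_\Gamma$ has a smooth model over $R$ with geometrically connected fibres. The Hodge bundle satisfies $\omega^2\cong\Omega^1(\text{cusps})$. For $j\geq2$ we have $\rS_j(\Gamma,R)=H^0(X_\Gamma,\Omega^1\otimes\omega^{j-2})$, and the reduction of this module is the corresponding space $\rS_j(\Gamma,\F)$ on the special fibre. A section over $\C$ of a vector bundle on the open curve is defined over $R$ if its expansion at $\infty$ is. This is the $q$-expansion principle. It implies that $\SL(\Z)$ preserves integrality and congruences modulo $p$ for forms of level prime to $p$.

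\subsection*{Theta series with characteristics}

Let $\Lambda$ be a positive-definite even lattice and $V=\Lambda\otimes\Q$. Let $\Sigma$ be a finite set of odd primes not dividing $p\det\Lambda$, and write $[1/\Sigma]$ for inverting them. For a locally constant function $\varphi:\prod_{r\in\Sigma}V_r\to R$ with compact support and a harmonic polynomial $P$ we set
\[ \theta_\Lambda(\varphi,P)=\sum_{v\in\Lambda'[1/\Sigma]}\varphi(v)P(v)\,q^{Q(v)}e^{v+\Lambda[1/\Sigma]}. \]
Here we identify $\Lambda'[1/\Sigma]/\Lambda[1/\Sigma]$ with $\Lambda'/\Lambda$. We omit $P$ if it equals $1$.

Let $r\in\Sigma$ and let $\psi$ be the character of $\Q_r/\Z_r$ that agrees with $e$ on $\Z[1/r]$. For $a=(x,y)\in V_r^2$ put
\[ \varphi_a(v)=\psi\bigl((v,y)-\tfrac12(x,y)\bigr)\,1_{x+\Lambda_r}(v). \]
For $u,w\in\Lambda_r$ we have
\begin{equation}\label{eq:shift}
\varphi_{(x+u,y+w)}=\psi\bigl(\tfrac12(x,w)-\tfrac12(u,y)\bigr)\varphi_{(x,y)}.
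\end{equation}
Let $a$ run through representatives of $(V_r/\Lambda_r)^2$. By Fourier inversion the $\varphi_a$ form a basis of the $R$-module $\mathcal S(V_r)$ of locally constant compactly supported functions. The group $\SL(\Z_r)$ acts on this module by $\varphi_aM=\varphi_{aM}$, with open stabilizers. The classical transformation formula reads
\[ \theta_\Lambda(\varphi,P)\|M=\theta_\Lambda(\varphi M,P),\qquad M\in\SL(\Z). \]
If the component of $\varphi$ at $r$ is the characteristic function of a self-dual lattice, we can remove $r$ from $\Sigma$ by replacing $\Lambda$ with another lattice in its genus.

\begin{lem}\label{lem:lattice}
Let $W\subset V_r$ be a totally isotropic subspace, $T\subset W/(W\cap\Lambda_r)$ a finite subgroup and $\chi$ a character of $\wedge^2T$. Then $|T|^{-1}\sum_{x,y\in T}\chi(x\wedge y)\varphi_{(x,y)}$ is the characteristic function of the self-dual lattice
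\[ \Lambda(T,\chi)=\{x+\lambda\mid x\in T,\ \lambda\in\Lambda_r,\ \psi((\lambda,y))=\chi(y\wedge x)\text{ for all }y\in T\}. \]
\end{lem}
\begin{proof}
We choose representatives in $W$. By \eqref{eq:shift} the choice does not matter. Summing over $y$ gives the characteristic function of $\Lambda(T,\chi)$, which is clearly a lattice. Every character of $T$ has the form $\psi((\lambda,\cdot))$, so this lattice has the same volume as $\Lambda_r$. Taking $y=x$ shows that $Q(x+\lambda)=(\lambda,x)+Q(\lambda)$ is integral on it. Hence it is self-dual.
\end{proof}

Over $\C$ the next result goes back to Howe \cite{Ho} and to Nebe, Rains and Sloane \cite{NRS}; see also \cite{Bi}. We need it over $R$, where $r^2-1$ need not be invertible.

\begin{prp}\label{prp:inv}
The invariants of $\SL(\Z_r)$ in $\mathcal S(V_r)$ are spanned over $R$ by characteristic functions of self-dual lattices.
\end{prp}
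\begin{proof}
The invariants are spanned by the orbit sums of those $\varphi_a$ that are fixed by the stabilizer of $a\bmod\Lambda_r^2$. The case $a=0$ is clear. Otherwise we may assume by the elementary divisor theorem that $a=(x,y)=(r^{-i}u,r^{-j}w)$ with $i\geq j\geq0$ and $i>0$. Here $u\in\Lambda_r$ is primitive, and $w\in\Lambda_r$ is independent of $u$ modulo $r$ if $j>0$ and is zero if $j=0$.

The stabilizer contains the elements that send $a$ to $(x,y+r^ix)$, to $(x+r^jy,y)$ and to $(cx,c^{-1}y)$ with $c=1+r^i$. By \eqref{eq:shift} we get
\[ Q(u)\equiv0\bmod r^i,\qquad Q(w)\equiv(u,w)\equiv0\bmod r^j. \]
By Hensel's lemma we can therefore change $x$ and $y$ modulo $\Lambda_r$ so that they span a totally isotropic subspace.

Let $T\cong\Z/r^i\times\Z/r^j$ be the group generated by $x$ and $y$. The orbit of $a$ in $T^2$ consists of the pairs $(x',y')$ that generate $T$ and satisfy $x'\wedge y'=x\wedge y$. We detect the first condition by M\"obius inversion over the subgroups $T'\subset T$ and the second by the characters $\chi$ of $\wedge^2T$. As $r$ is a unit in $R$, the orbit sum becomes an $R$-linear combination of the sums $\sum_{x',y'\in T'}\chi(x'\wedge y')\varphi_{(x',y')}$. Now Lemma \ref{lem:lattice} applies.
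\end{proof}

\section{Quaternionic theta series}\label{sec:quat}

In this section we solve the integral basis problem in rank $4$ for forms of cuspidal type.

Let $r\equiv1\bmod4p$ be a prime. The group $\SL(\F_r)$ has $(r-1)/2$ irreducible characters $\sigma_\chi$ of degree $r-1$. They are cuspidal, and they are indexed by the characters $\chi$ of a cyclic group of order $r+1$ with $\chi^2\neq1$, up to inversion. The sum of their central idempotents is
\[ \varepsilon=\varepsilon_r=\frac1{r(r+1)}\sum_{g}\sum_\chi\sigma_\chi(g^{-1})\,g. \]
It has coefficients in $\Z_{(p)}$. For odd $p$ this is clear. For $p=2$ we use that $(r+1)/2$ is odd. Multiplication by the quadratic character then groups the $\sigma_\chi$ into pairs whose values agree up to sign, so the inner sum is even.

The element $\varepsilon$ is invariant under $g\mapsto g^{-1}$ and under conjugation by $\mathrm{GL}_2(\F_r)$. It kills every vector fixed by a subgroup of order $r$. Its rank in the regular representation is $(r-1)^3/2\geq|\SL(\F_r)|/4$.

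Let $n\geq5$ be prime to $pr$ and let $\Sigma$ be the set of primes dividing $nr$. Let $B$ be the quaternion algebra ramified at $r$ and $\infty$, with the reduced norm as quadratic form $Q$. We denote by $\mathcal Q_h$ the $R$-span of the series
\[ \sum_{v\in v_0+\Lambda}P(v)\,q^{Q(v)}. \]
Here $\Lambda\subset B$ is a lattice that is even and self-dual at all primes outside $\Sigma$, the vector $v_0$ lies in $\Lambda[1/\Sigma]$, and $P$ is harmonic of degree $h$ with coefficients in $R$ with respect to a basis of $\Lambda$.

The Weil representations of the even lattices of this kind have entries in $R$, so $\mathcal Q_h$ is stable under $\SL(\Z)$. It is also stable under $\tau\mapsto c\tau$ for positive units $c$ of $\Z[1/\Sigma]$, because every positive rational number is a reduced norm.

\begin{prp}\label{prp:quat}
For $\Gamma=\Gamma_1(n)\cap\Gamma(r)$ we have $\varepsilon\,\rS_{2+h}(\Gamma,R)\subset\mathcal Q_h$.
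\end{prp}
\begin{proof}
We can average an element of $\mathcal Q_h$ over $\Gamma$, since the index involved has only prime factors in $\Sigma$. Applying $\varepsilon$ then gives a cusp form in $\mathcal Q_h$, because every cusp is fixed by a subgroup of order $r$. By Nakayama's lemma it therefore suffices to show that each $f\in\varepsilon\rS_{2+h}(\Gamma,R)$ is congruent modulo $p$ to an element of $\mathcal Q_h$. Write $f(r\tau)=\sum a_\nu q^\nu$. As $\varepsilon$ kills the invariants of $\tau\mapsto\tau+1$, we have $a_\nu=0$ for $r\mid\nu$.

\emph{Matrix coefficients.} The substitution $\tau\mapsto r\tau$ identifies forms on $\Gamma$ with forms on $\Gamma_1(nr)\cap\Gamma_0(r^2)$. This group contains $\Gamma'=\Gamma_1(nr^2)$ with index $r$. By averaging first, we let $\varepsilon$ act on the forms and the cohomology of $\Gamma'$. Let $\mathbb T$ be the $R$-algebra generated by all Hecke operators $T(\nu)$ and diamond operators on $\rS_{2+h}(\Gamma',R)$.

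The idempotent $\varepsilon$ commutes with the diamond operators and with $T(\nu)$ for $r\nmid\nu$, by its invariance under $\mathrm{GL}_2(\F_r)$. We have just seen that $T(r)\varepsilon=0$. Also $\varepsilon T(r)=0$, since $T(r)$ maps forms on $\Gamma_1(nr)\cap\Gamma_0(r^2)$ to forms on $\Gamma_1(nr)$, and these are fixed by the lower unipotent subgroup of $\SL(\F_r)$. The first Fourier coefficient identifies $\rS_{2+h}(\Gamma',R)$ with $\operatorname{Hom}_R(\mathbb T,R)$, whose ring of $\mathbb T$-endomorphisms is $\mathbb T$. Hence $\varepsilon$ acts on cusp forms as an element $t_0\in\mathbb T$.

Since $\varepsilon$ commutes with $f\mapsto\overline{f(-\bar\tau)}$, the element $t_0$ is real. By the Eichler--Shimura isomorphism, $\varepsilon=t_0$ on $H^1_{\rm par}(\Gamma',\Sym^h\C^2)$. We now use two results that hold under \eqref{eq:hp}.
\begin{itemize}
\item The module $H^1_{\rm par}(\Gamma',\Sym^hR^2)$ is torsion free, and its reduction is $H^1_{\rm par}(\Gamma',\Sym^h\F^2)$ \cite[Proposition 2.6]{Wi}.
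\item The algebra $\mathbb T\otimes\F$ acts faithfully on $H^1_{\rm par}(\Gamma',\Sym^h\F^2)$ \cite[Theorem 5.2]{Ed}.
\end{itemize}
Let $Y$ be the open modular curve of $\Gamma$ and let $\cF$ be the $h$-th symmetric power of the local system $H^1(E,\F)$ of its universal elliptic curve. The two results show that $t_0\mathbb T\otimes\F$ embeds into the endomorphisms of $\varepsilon H^1(Y,\cF)$. The form $f$ defines a linear functional on this algebra, which we extend to all endomorphisms. So there are classes $c_i\in\varepsilon H^1(Y,\cF)$ and linear forms $c_i^*$ with
\begin{equation}\label{eq:matrix}
a_\nu\equiv\sum_ic_i^*(T(\nu)c_i)\bmod p.
\end{equation}

\emph{Vanishing cycles.} The curve $Y$ classifies elliptic curves $E$ with a point $\xi$ of order $n$ and a basis $(\xi_1,\xi_2)$ of $E[r]$ with Weil pairing $\zeta_r$. Drinfeld bases give a model over $\Z_r^{\rm nr}[\zeta_r]$ \cite[Chapters 10 and 13]{KM}. Its special fibre $Y_s$ is reduced. It consists of $r+1$ smooth Igusa curves, indexed by $\mathbb P^1(\F_r)$, which all meet at each supersingular point and nowhere else. The supersingular points correspond to the supersingular pairs $x=(E_x,\xi_x)$. On each component a subgroup of order $r$ acts trivially. The compactification is smooth along the cusps, and $\cF$ is lisse on the model and tame at the cusps. By \cite[XIII, 2.1.11]{SGA} we obtain an exact sequence
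\[ 0\to H^1(Y_s,\cF)\to H^1(Y,\cF)\to\bigoplus_x\Phi_x\otimes\cF_x. \]
Here $x$ runs through the supersingular points and $\Phi_x=(R^1\Psi\F_p)_x$ is a finite group.

Let $\pi:\tilde Y_s\to Y_s$ be the normalization. Both $H^1(\tilde Y_s,\cF)$ and $H^0(Y_s,\pi_*\cF/\cF)$ are spanned by vectors fixed by subgroups of order $r$. Hence $\varepsilon$ kills $H^1(Y_s,\cF)$, and $\varepsilon H^1(Y,\cF)$ embeds into the direct sum. We extend the $c_i^*$ to this sum.

For $r\nmid\nu$ the operator $T(\nu)$ is given by a finite \'etale correspondence on the model. It sends $(E,\xi,\xi_1,\xi_2)$ to the points $(E',\alpha\xi,\alpha\xi_1,\nu^{-1}\alpha\xi_2)$, where $\alpha:E\to E'$ runs through the isogenies of degree $\nu$ that are injective on $\langle\xi\rangle$. The pairs $(E_x,\xi_x)$ have no non-trivial automorphisms, so
\begin{equation}\label{eq:brandt}
\sum_{r\nmid\nu}c^*(T(\nu)c)\,q^\nu=\sum_{x,y}\ \sum_{\substack{\alpha\in\operatorname{Hom}(E_x,E_y)\\ \alpha\xi_x=\xi_y,\ r\nmid\deg\alpha}}c_x^*(\alpha^*c_y)\,q^{\deg\alpha}.
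\end{equation}

\emph{Theta series.} With the degree as quadratic form, $\operatorname{Hom}(E_x,E_y)$ is a lattice in $B$ that is even and self-dual away from $r$. We may assume that $c_y$ and $c_x^*$ are pure tensors. Then $c_x^*(\alpha^*c_y)$ is the product of a matrix coefficient of $\Phi_y\to\Phi_x$ and one of $\cF_y\to\cF_x$.

The group $\Phi_x$ depends functorially on the completed local ring at $x$ (see \cite{Be} and Brylinski's appendix to \cite{Ca}). By the Serre--Tate theorem the map $\Phi_y\to\Phi_x$ is therefore defined for every isomorphism $E_x[r^\infty]\to E_y[r^\infty]$, compatibly with composition. These isomorphisms form a torsor under the units of the maximal order of $B\otimes\Q_r$. Any action of this unit group on a finite set has open kernel, because for each $j\geq1$ the $j$-th powers contain a neighbourhood of $1$. So the first factor depends only on $\alpha$ modulo a power of $r$.

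The second factor is the reduction of a linear combination of matrix coefficients of $\Sym^h$ on $\operatorname{Hom}(E_x,E_y)\otimes\Z_p\cong\mathrm{Mat}_2(\Z_p)$. These are harmonic for the determinant. Since $\Z_p$ is flat over $\Z_{(p)}$, the second factor is the reduction of a harmonic polynomial over $R$. Thus \eqref{eq:brandt} is the reduction of an element of $\mathcal Q_h$, and \eqref{eq:matrix} completes the proof.
\end{proof}

\section{Theta series of the lattice $E_8$}\label{sec:E8}

We now show that the cosets of $E_8$ give all scalar valued cusp forms of $\ell$-power level.

Let $n>1$ be a power of $\ell$, let $X$ be the curve $X_1(n)$ over $\F$ and put $w=\deg\omega$. Choose distinct primes $r_1,r_2,\ldots\equiv1\bmod4p$ different from $\ell$. For $J=r_1\cdots r_t$ let $Y_t\to X$ be the covering belonging to $\Gamma_t=\Gamma_1(n)\cap\Gamma(J)$. It is Galois with group $G=\SL(\Z/J)$ of order $\delta$, and it is ramified only at the cusps, with index $J$. So as $t\to\infty$ the curve $Y_t$ has $o(\delta)$ cusps and genus $\delta w+o(\delta)$. For a line bundle $\mathcal C$ of degree $c>0$ on $X$, the theorems of Clifford and Riemann--Roch give
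\begin{equation}\label{eq:cliff}
h^0(Y_t,\mathcal C)\leq\delta\max(c/2,\,c-w)+o(\delta).
\end{equation}
We need a strict inequality. The idea of counting supersingular points is taken from the gonality bounds of Ogg \cite{Og} and Poonen \cite{Po}.

\begin{lem}\label{lem:strict}
If $0<c\leq w$, then $\limsup_t h^0(Y_t,\mathcal C)/\delta<c/2$.
\end{lem}
\begin{proof}
Choose a finite field $\F_0$ over which $\mathcal C$ and a supersingular point $(E_0,\xi_0)$ of $X$ are defined and over which the Frobenius of $E_0$ is an integer. The symplectic isomorphisms $E_0[J]\to E[J]$ define a model of $Y_t\to X$ over $\F_0$. All points above $(E_0,\xi_0)$ are rational, so $|Y_t(\F_0)|\geq\delta$.

Put $d=\delta c$ and $u=h^0(Y_t,\mathcal C)-1$. Suppose that $u=d/2+o(\delta)$ along a subsequence. The sections of $\mathcal C$ define a map of some degree $\nu$ from $Y_t$ onto a non-degenerate curve $Z\subset\mathbb P^u$, all over $\F_0$. As $u\leq\deg Z\leq d/\nu$, we have $\nu\leq2$ for large $t$.

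Let $\nu=1$. Castelnuovo's bound holds in every characteristic \cite[Corollary 2.8]{Ra}. Since $\deg Z\leq3u-2$, it bounds the genus of $Y_t$ by $\max(\deg Z-u,\,2\deg Z-3u+1)$. This is at most $\delta w/2+o(\delta)$, a contradiction.

Let $\nu=2$. Then $\deg Z=u+o(\delta)<2u$. By Clifford's theorem the hyperplane bundle on the normalization $\tilde Z$ is non-special, so $\tilde Z$ has genus at most $\deg Z-u=o(\delta)$. Weil's bound gives $|Y_t(\F_0)|\leq2|\tilde Z(\F_0)|=o(\delta)$, again a contradiction.
\end{proof}

Let $\mathcal T_h$ be the $R$-span of the series $\theta_{E_8}(\varphi,P)$, where $\Sigma=\{\ell\}$ and $P$ is harmonic of degree $h$ with coefficients in $R$. The use of an extension of rank two in the next proof resembles the bound for the rank of an infinitesimal deformation in \cite{BGN}.

\begin{prp}\label{prp:E8}
We have $\rS_{4+h}(\Gamma(\ell^j),R)\subset\mathcal T_h$ for all $j\geq1$.
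\end{prp}
\begin{proof}
The module $\mathcal T_h$ is stable under $\tau\mapsto\ell^{\pm2}\tau$, so it suffices to treat the groups $\Gamma_1(n)$. Write $\varepsilon_i=\varepsilon_{r_i}$. We first claim that
\begin{equation}\label{eq:product}
\Tr_G(fg)\in\mathcal T_h\qquad\text{for }f\in\varepsilon_i\rS_{2+h}(\Gamma_t,R)\text{ and }g\in\rS_2(\Gamma_t,R).
\end{equation}
Since $\Tr_G(fg)=\Tr_G(f\cdot\varepsilon_ig)$, we may assume that $g=\varepsilon_ig$. Put $J'=J/r_i$. The substitution $\tau\mapsto J'\tau$ turns $f$ and $g$ into forms on $\Gamma_1(nJ'^2)\cap\Gamma(r_i)$ that are still fixed by $\varepsilon_i$. By Proposition \ref{prp:quat} the product $fg$ is a combination of theta series on $B\oplus B$.

This space is split at every finite prime. Hence an even self-dual $\Z[1/\ell J]$-lattice in it comes from an even unimodular lattice, which must be $E_8$. So $fg$ is a combination of series $\theta_{E_8}(\varphi,P)$ with $\Sigma=\{\ell,r_1,\ldots,r_t\}$. We average over $\Gamma_t$, which introduces only denominators prime to $p$, and take the trace. This makes $\varphi$ invariant under every $\SL(\Z_{r_j})$. Proposition \ref{prp:inv} and the uniqueness of $E_8$ now give \eqref{eq:product}.

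Suppose that the proposition is false. By Nakayama's lemma there is a non-zero functional $\lambda$ on $\rS_{4+h}(\Gamma_1(n),\F)$ that kills the forms \eqref{eq:product} for all $t$. By Serre duality $\lambda$ lies in $H^1(X,\omega^{-2-h})$ and defines a non-split extension
\[ 0\to\cO_X\to\mathcal E\to\omega^{2+h}\to0. \]
For $f\in\varepsilon_i\rS_{2+h}(\Gamma_t,\F)$ the class $\lambda\cup f\in H^1(Y_t,\cO)$ pairs to zero with $\rS_2(\Gamma_t,\F)$. So it vanishes, and $f$ lifts to a section of $\mathcal E$ on $Y_t$.

Restriction to the fibres above $(2+h)w+1$ non-cuspidal points of $X$ embeds $\rS_{2+h}(\Gamma_t,\F)$ into a bounded number of copies of $\F[G]$. The image of $\prod_i(1-\varepsilon_i)$ therefore has dimension $O((3/4)^t\delta)$. It follows that
\begin{equation}\label{eq:many}
h^0(Y_t,\mathcal E)\geq\dim\rS_{2+h}(\Gamma_t,\F)-o(\delta)=(1+h)w\delta-o(\delta).
\end{equation}

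By Nagata's theorem \cite{Na} the bundle $\mathcal E$ has a line subbundle $\mathcal A$ of degree $a\geq(\deg\mathcal E-g_X)/2$. This is positive, since $2w=2g_X-2+\#\text{cusps}>g_X$. Then $\mathcal A\to\omega^{2+h}$ is non-zero, and it is not an isomorphism because the extension does not split. So $\mathcal B=\mathcal E/\mathcal A$ has degree $b=(2+h)w-a>0$.

We have $h^0(Y_t,\mathcal E)\leq h^0(Y_t,\mathcal A)+h^0(Y_t,\mathcal B)$. If $h>0$, then each of the four possible values of
\[ \max(a/2,\,a-w)+\max(b/2,\,b-w) \]
is smaller than $(1+h)w$, so \eqref{eq:cliff} contradicts \eqref{eq:many}. If $h=0$, this sum equals $w$. But then one of $a$ and $b$ is at most $w$, and Lemma \ref{lem:strict} gives the contradiction.
\end{proof}

\section{Vector valued forms and torsion points}\label{sec:torsion}

Let $K$ be a positive-definite even lattice of rank $s\geq0$ with discriminant form $\D$. In this section we express vector valued cusp forms through scalar valued ones and the series $\theta_K(\varphi)$ with $\Sigma=\{\ell\}$. The prime $p$ may divide $|\D|$.

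\subsection*{Jacobi forms}

We recall the algebraic description of Jacobi forms (see \cite[Chapters II and III]{FC} for theta functions on degenerating abelian varieties). Put
\[ \Theta_\gamma(\tau,z)=\sum_{v\in\gamma+K}q^{Q(v)}e((v,z)),\qquad
\vartheta(\tau,z)=\bigl(e(\tfrac z2)-e(-\tfrac z2)\bigr)\prod_{j\geq1}\frac{(1-q^je(z))(1-q^je(-z))}{(1-q^j)^2}. \]
Write $(z,z)=\sum_jn_j\mu_j(z)^2$ with $n_j\in\Z$ and primitive $\mu_j\in\operatorname{Hom}(K,\Z)$. For an elliptic curve $E$ over any base define
\[ \cL=\bigotimes_j\mu_j^*(\cO_E(0)\otimes\omega)^{n_j}\qquad\text{on } E\otimes K\cong E^s. \]
This bundle is relatively ample. Its direct image $\cV$ is a vector bundle of rank $|\D|$ whose formation commutes with base change.

We identify the canonical section of $\cO_E(0)$ with $\vartheta$. Then the $\Theta_\gamma$ form a basis of $\cV$ on the upper half plane, and the $q^{-Q(\gamma)}\Theta_\gamma$ form a basis for the Tate curve over $\Z((q))$. Weakly holomorphic forms $f$ of weight $s/2+j$ for $\rho_\D$ are the sections of $\cV^\vee\otimes\omega^j$, with pairing $\langle\sum F_\gamma\Theta_\gamma,f\rangle=\sum F_\gamma f_\gamma$. By the $q$-expansion principle the elements of $\rS_k(\D,\ell^i,R)$ are sections over $R$. In particular this module is stable under $\SL(\Z)$.

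A pair $a=(x,y)\in K[1/\ell]^2$ defines the torsion point $x\tau+y$, which we also denote by $a$. For a section $F$ of $\cL$ we have
\[ \langle F,\theta_K(\varphi_a)\rangle=\psi\bigl(\tfrac12(x,y)\bigr)\,q^{Q(x)}F(\tau,x\tau+y). \]
So $\theta_K(\varphi_a)$ is evaluation at $a$, followed by a trivialization of $a^*\cL$. This trivialization and its inverse are defined over $R$, again by the $q$-expansion principle.

In the same way $\vartheta$ gives the Klein forms $\mathfrak k_{(x,y)}=e(xy/2)q^{x^2/2}\vartheta(\tau,x\tau+y)$ for $x,y\in\Z[1/\ell]$ (see \cite{KL}). They have weight $-1$ and $\ell$-power level and are permuted by $\SL(\Z)$. Each of them is zero or a unit on the open modular curve over $R$. For $0\leq x<1$ the order in $q$ of a non-zero Klein form is $x(x-1)/2$. Since $\ell$ is odd, these forms have order greater than $-1/8$ at every cusp.

\subsection*{Interpolation}

In the next two lemmas $E$ is an elliptic curve over an algebraically closed field of characteristic different from $\ell$.

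\begin{lem}\label{lem:hartogs}
Let $\mathcal M$ be a line bundle on $E^s$ that has positive degree on the curves parallel to the coordinate axes. Let $g(a)\in a^*\mathcal M$ be given for all $a\in E[\ell^\infty]^s$. Suppose that on each such curve through these points $g$ is the restriction of a section of $\mathcal M$. Then $g$ is the restriction of a section on $E^s$.
\end{lem}
\begin{proof}
We use induction on $s$. Let $d$ be the degree in the first direction, let $\pi:E^s\to E^{s-1}$ forget the first coordinate, and choose distinct $t_0,\ldots,t_d\in E[\ell^\infty]$. Restriction makes $\pi_*\mathcal M$ a subbundle of $\bigoplus_j\mathcal M|_{t_j\times E^{s-1}}$. By induction $g$ defines a section of this direct sum. It lies in the subbundle at a dense set of points, hence everywhere. The resulting section of $\mathcal M$ agrees with $g$ at $d+1$ points of each fibre of $\pi$ over $E[\ell^\infty]^{s-1}$, and so at all $\ell$-power torsion points of that fibre.
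\end{proof}

\begin{lem}\label{lem:span}
Let $d'=c_1^2+\dots+c_4^2$ with $\gcd(c_1,\ldots,c_4)=1$ and let $\beta_0\in E[\ell^\infty]$. For $\beta\in E^4$ with $\sum c_j\beta_j=\beta_0$, the bundles $\bigotimes_j(c_jz+\beta_j)^*\cO_E(0)$ are isomorphic to a fixed bundle $\mathcal N$ of degree $d'$. Their canonical sections $G_\beta$ with $\beta\in E[\ell^\infty]^4$ span $H^0(E,\mathcal N)$.
\end{lem}
\begin{proof}
The first statement is Abel's theorem. Let $W\neq0$ be the span. The admissible $\beta$ form a variety isomorphic to $E^3$ in which the $\ell$-power torsion points are dense. So $G_\beta$, which is defined locally up to a unit, lies in $W\otimes\cO_S$ for every point $\beta$ with values in a scheme $S$. Translation by $x\in E[d'](S)$ replaces $\beta_j$ by $\beta_j+c_jx$ and preserves admissibility. Hence $W$ is stable under the theta group scheme of $\mathcal N$.

The determinant of $W$ is a character of this group whose restriction to the centre has weight $\dim W$. So $\dim W$ kills the commutator pairing on $E[d']$. This pairing is perfect, and therefore $\dim W=d'$.
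\end{proof}

The next proof starts from Serre duality in the form used by Borcherds \cite{Bo3}.

\begin{prp}\label{prp:vv}
Let $\kappa\geq4$ be an integer. Every element of $\rS_{s/2+\kappa}(\D,\ell,R)$ is a finite sum of products $g\cdot\theta_K(\varphi)$ with $g\in\bigcup_j\rS_\kappa(\Gamma(\ell^j),R)$ and $\varphi\in\mathcal S(K\otimes\Q_\ell)$.
\end{prp}
\begin{proof}
We may assume that $s>0$. Let $\lambda:\rS_{s/2+\kappa}(\D,\ell,R)\to\F$ be an $R$-linear map that vanishes on all such sums in its domain. By Nakayama's lemma it suffices to show that $\lambda=0$.

The map $\lambda$ is a finite linear combination of Fourier coefficients. So there is a finite sum $U=\sum c(\gamma,\nu)q^{-\nu}\Theta_\gamma$ over $\F$ such that $\lambda(f)$ is the residue of $\langle U,f\rangle\,dq/q$ at the cusp $\infty$ of $X(\ell)$. We regard $U$ as a formal section of $\cV\otimes\omega^{2-\kappa}$ at $\infty$, put $U=0$ at the other cusps, and pull it back to the curves $X(\ell^j)$ over $\F$.

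Let $\varphi$ and $g$ have level $\ell^j$. The sum of the residues of $g\langle U,\theta_K(\varphi)\rangle$ at the cusps is the value of $\lambda$ on the trace of $g\theta_K(\varphi)$ to $\Gamma(\ell)$, which is zero. By Serre duality there is a weakly holomorphic form $g_\varphi$ over $\F$ of weight $2-\kappa$ such that
\begin{equation}\label{eq:gphi}
g_\varphi-\langle U,\theta_K(\varphi)\rangle\quad\text{is holomorphic at every cusp.}
\end{equation}
Since the weight is negative, $g_\varphi$ is unique. So it is linear in $\varphi$ and independent of $j$. Using the trivializations above we view $g_{\varphi_a}$ as a section $g(a)$ of $a^*\cL\otimes\omega^{2-\kappa}$. It depends only on the torsion point $a$.

\emph{The $g(a)$ are the values of a Jacobi form.} Let $E$ be the geometric generic fibre of the universal curve over $\F$. Fix a basis vector $b$ of $K$ and an $\ell$-power torsion point $a$. Let $\mathcal M$ be the pullback of $\cL$ under $z\mapsto a+zb$. It has even degree $d=(b,b)$ and differs from $\cO_E(d\cdot0)$ by a class of $\ell$-power order. Let $n$ be a power of $\ell$ with $d'=n^2-d>0$. As $d'$ is odd, it is a sum of four squares $c_j^2$ with $\gcd(c_j)=1$, by Jacobi's four square formula. So Lemma \ref{lem:span} applies to $\mathcal N=\mathcal M^{-1}(E[n])$.

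For a section $F$ of $\mathcal M$ the residues of $FG_\beta\,dz$ add up to zero. This relation between the values of $F$ on $E[n]$ is defined over $R$. Over $\C$ the section $G_\beta$ equals $\prod_j\vartheta(c_jz+\beta_j)/\vartheta(nz)$ up to an exponential factor, and $\vartheta'(0)=2\pi i$ is constant. So the relation takes the form
\begin{equation}\label{eq:relation}
\sum_{t\in E[n]}C_t\,\theta_K(\varphi_{a+tb})=0,\qquad C_t=\zeta_t\prod_{j=1}^4\mathfrak k_{c_jt+\beta_j},
\end{equation}
with roots of unity $\zeta_t\in R$. Both the $C_t$ and the residues of $G_\beta$ are zero or units at the generic point of the special fibre. Hence they remain proportional modulo $p$.

Consider $H=\sum_tC_t\,g_{\varphi_{a+tb}}$. It has weight $-2-\kappa$. By \eqref{eq:gphi} and \eqref{eq:relation} its order in $q$ at every cusp is greater than $-1/2$. So $H^2\Delta$ is a cusp form of weight $8-2\kappa\leq0$, and $H=0$. By Lemma \ref{lem:span} the family $(g(a+tb))_t$ therefore lies in the kernel of the second map in the exact sequence
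\[ H^0(E,\mathcal M)\to\mathcal M|_{E[n]}\to H^1(E,\mathcal M(-E[n]))\cong H^0(E,\mathcal N)^*. \]
Here we have trivialized $\omega$ at the generic point. So the family comes from a section of $\mathcal M$. This section is unique since $n^2>d$, and hence independent of $n$.

Lemma \ref{lem:hartogs} now gives a section $\Psi$ of $\cV\otimes\omega^{2-\kappa}$ at the generic point with $\langle\Psi,\theta_K(\varphi)\rangle=g_\varphi$ for all $\varphi$. For a large power $n$ of $\ell$, evaluation on the $n$-torsion points is injective on every fibre of $\cV$, so it is locally split. Hence $\Psi$ is defined and regular on the open part of some $X(\ell^j)$ over $\F$.

\emph{Behaviour at the cusps.} At a cusp write $\Psi-U=\sum\Xi_\gamma\Theta_\gamma$. By \eqref{eq:gphi} the series $\sum\Xi_\gamma\theta_K(\varphi)_\gamma$ is holomorphic for every $\varphi$. Suppose that some $\Xi_\gamma$ has order $-\eta<0$. Since $K[1/\ell]$ is dense in $K\otimes\mathbb R$, there is a $v\in\gamma+K[1/\ell]$ with $Q(v)<\eta$. Let $\varphi$ be the characteristic function of $v+\ell^iK_\ell$. For large $i$ the series $\theta_K(\varphi)$ equals $q^{Q(v)}e^\gamma$ up to terms of arbitrarily high order, which gives a contradiction. So all $\Xi_\gamma$ are holomorphic.

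For $f\in\rS_{s/2+\kappa}(\D,\ell,R)$ the differentials $\langle\Psi,f\rangle$ and $\langle U,f\rangle$ thus have the same residues at the cusps of $X(\ell^j)$. The first one is a global differential with no other poles. The residue theorem gives $[\Gamma(\ell):\Gamma(\ell^j)]\,\lambda(f)=0$, and so $\lambda=0$.
\end{proof}

\section{The module of theta series}\label{sec:main}

We can now determine the integral span. Assume that $I\!I_{m,0}(\D)$ contains $K\oplus E_8$ and put $k=m/2+h$. Let $\Theta_{m,k}(\D,R)_0$ be the module of cusp forms in the $R$-span of $\Theta_{m,k}(\D,\Z)$. For a form $f$ on $\Gamma(\ell)$ let $\Tr f=\sum_{M\in\SL(\F_\ell)}f\|M$.

\begin{thm}\label{thm:trace}
Let $p$ be a prime satisfying \eqref{eq:hp} and let $\ell\geq5$ be a prime not dividing $p|\D|$. Then
\[ \Tr\,\rS_k(\D,\ell,R)\subset\Theta_{m,k}(\D,R)_0. \]
For $h=0$ the two modules are equal.
\end{thm}
\begin{proof}
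Let $f\in\rS_k(\D,\ell,R)$. By Proposition \ref{prp:vv} with $\kappa=4+h$ and Proposition \ref{prp:E8}, it is a sum of series $\theta_{K\oplus E_8}(\varphi,P)$ with $\Sigma=\{\ell\}$. We average the functions $\varphi$ over $\Gamma(\ell)$, which acts through an $\ell$-group, and take the trace. This writes $\Tr f$ as such a sum with all $\varphi$ invariant under $\SL(\Z_\ell)$. By Proposition \ref{prp:inv} it is an $R$-linear combination of series $\sigma^*\theta_{L,P}$, where $L$ lies in the genus and agrees with $K\oplus E_8$ away from $\ell$. As $R$ is flat over $\Z$, each $P$ is an $R$-linear combination of harmonic polynomials that have integral coefficients with respect to a basis of $L'$. This proves the inclusion.

Let $h=0$. We must show that each difference $\sigma_1^*\theta_{L_1}-\sigma^*\theta_L$ is a trace. We place both lattices in one rational space $V$. For each prime $r$ the map $\mathrm O(L_r)\to\mathrm O(L_r'/L_r)$ is surjective \cite[Section 1.9]{Ni}. So there is an adelic isometry taking $(L,\sigma)$ to $(L_1,\sigma_1)$. Each $L_r$ splits a hyperbolic plane, whose isometries realize both determinants and all unit spinor norms. The group $\mathrm{SO}(V)$ realizes all positive rational spinor norms \cite[101:8]{OM}. Hence we may assume that the adelic isometry comes from the spin group.

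By strong approximation \cite[104:4]{OM} we may then assume that the two pairs agree away from $\ell$ and that $(L_1)_\ell=gL_\ell$ with $g$ in the image of $\mathrm{Spin}(V_\ell)$. This group has no proper non-central normal subgroups. So it is generated by the maps
\[ v\mapsto v+t\bigl((v,u)w-(v,w)u\bigr), \]
where $t\in\Q_\ell$ and $u,w$ span a totally isotropic plane. It suffices to treat one such map $g$.

We may assume that $W^*=\Z_\ell u+\Z_\ell w$ is primitive in $L_\ell$ and that $t$ has valuation $-j<0$. Write $L_\ell=W\oplus L_0\oplus W^*$, where $W$ is totally isotropic and dual to $W^*$, and $L_0$ is orthogonal to both. Let $\Lambda$ agree with $L$ away from $\ell$ and put $\Lambda_\ell=\ell^jW\oplus L_0\oplus\ell^{-j}W^*$. For $T=W/\ell^jW$ we have $L_\ell=\Lambda(T,1)$ and $gL_\ell=\Lambda(T,\chi)$ with a suitable $\chi$. By Lemma \ref{lem:lattice} the difference of the theta series is
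\[ |T|^{-1}\sum_{x,y\in T}(\chi(x\wedge y)-1)\,\theta_\Lambda(\varphi_{(x,y)}). \]
Only pairs with $x\wedge y\neq0$ contribute. No pair in the orbit of such a pair has first entry zero, so $\theta_\Lambda(\varphi_{(x,y)})$ is a cusp form. The pair generates a non-cyclic group, so its stabilizer lies in $\Gamma(\ell)$. Hence the sum over its $\SL(\Z)$-orbit is the trace of the sum over its $\Gamma(\ell)$-orbit.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $I\!I_{m,0}(\D)$ contains a lattice of the form $K\oplus E_8$. Then
\[ 24\cdot\rS_{m/2}(\D,\Z)\subset\Theta_{m,m/2}(\D,\Z). \]
For $k=m/2+h$ with $h>0$ the index of $\Theta_{m,k}(\D,\Z)$ in $\rS_k(\D,\Z)$ is finite and has no prime factor greater than $h+2$.
\end{thm}
\begin{proof}
Let $p$ satisfy \eqref{eq:hp}. Choose $\ell\equiv3\bmod8$ if $p=2$, and $\ell\equiv2\bmod p^2$ if $p$ is odd. Then $\ell(\ell^2-1)$ and $24$ have the same $p$-adic valuation. For $f\in\rS_k(\D,1,R)$ we have $\Tr f=\ell(\ell^2-1)f$. Theorem \ref{thm:trace} gives
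\begin{equation}\label{eq:local}
24\cdot\rS_k(\D,1,R)\subset\Theta_{m,k}(\D,R)_0.
\end{equation}
Since $R$ is faithfully flat over $\Z_{(p)}$, it follows that $24\,\rS_k(\D,\Z)\subset\Theta_{m,k}(\D,\Z)\otimes\Z_{(p)}$. For $h=0$ this holds for all $p$. For $h>0$ it holds for all $p>h+2$, and at these primes $24$ is a unit.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection*{Waldspurger's theorem with integral coefficients}

\begin{cor}
Let $N\geq1$, let $m\geq16$ be divisible by $8$ and let $k=m/2+h$. Put $A=\Z[1/(6N(h+2)!)]$. Every element of $\rS_k(\Gamma_0(N),A)$ is an $A$-linear combination of scalar valued theta series, with integral harmonic polynomials, of lattices in a single genus of rank $m$, level $N$ and determinant $N^2$.
\end{cor}
\begin{proof}
Let $\D=(\Z/N)^2$ with $Q(a,b)=ab/N$. The genus $I\!I_{m,0}(\D)$ satisfies the hypothesis of Theorem \ref{thm:main}. It suffices to prove the statement over $R$ for each prime $p$ that is not invertible in $A$. So let $f\in\rS_k(\Gamma_0(N),R)$.

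A Sylow $p$-subgroup of $G=\Gamma_0(N)/\Gamma(6N)$ acts freely on $X(6N)$, and $\Omega^1\otimes\omega^{k-2}$ has no first cohomology. Hence $\rS_k(\Gamma(6N),R)$ is a projective $R[G]$-module, and the trace maps it onto the invariants. In particular $f$ is the trace of some $f_1\in\rS_k(\Gamma_1(N),R)$.

The vectors $v_{(c,d)}=\sum_be(-bd/N)e^{(c,b)}$ satisfy $\rho_\D(M)^{-1}v_u=v_{uM}$, as one checks on the generators. So
\[ \sum_{M\in\Gamma_1(N)\backslash\SL(\Z)}(f_1|_kM)\,v_{(0,1)M} \]
lies in $\rS_k(\D,1,R)$, and its $0$-component is $f$. The result follows from \eqref{eq:local}.
\end{proof}

\subsection*{Even unimodular lattices}

Borcherds proved that the constant term of $\theta_L/\Delta^n$ is divisible by $24$ for every even unimodular lattice $L$ of rank $24n>0$ \cite[Section 12]{Bo1}.

\begin{cor}
The differences $\theta_L-\theta_M$, where $L$ and $M$ are even unimodular lattices of the same rank, additively generate the ideal $(24\Delta,\,2E_4\Delta)$ of $\Z[E_4,\Delta]$.
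\end{cor}
\begin{proof}
By Theorem \ref{thm:trace} the group that they generate is an ideal. It contains $24\Delta$ by Theorem \ref{thm:main}. It contains $2E_4\Delta$ because in rank $32$ both the empty root system and the root system $A_1$ occur \cite{Ki}.

Conversely write $\theta_L-\theta_M=\sum_{b\geq1}c_bE_4^{m/8-3b}\Delta^b$. Its Fourier coefficients are even, so all $c_b$ are even. Let $m=24n$. Borcherds' congruence for $E_8^{3i}$ shows that the constant term of $(E_4^3/\Delta)^i$ is divisible by $24$ for $i>0$. The same congruence for $L$ and $M$ then gives $24\mid c_n$.
\end{proof}

\subsection*{Theta lifts modulo $p$}

Let $\D$ and $m$ be as in Theorem \ref{thm:main} and let $k=m/2$. Let $\mathcal X$ be the finite set of isomorphism classes of pairs $x=(L,\sigma)$ and put $\theta_x=\sigma^*\theta_L$. Functions on $\mathcal X$ are automorphic forms on the definite orthogonal group. They carry the pairing $[F,F']=\sum_xF(x)F'(x)/|\Aut(x)|$. The group $\mathrm M=\rS_k(\D,\Z)\oplus\Z\theta_x$ does not depend on $x$. The theta lift of a linear functional $\lambda$ on $\mathrm M$ is the function $x\mapsto\lambda(\theta_x)$.

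Let $f\neq0$ be a cusp form with real algebraic Fourier coefficients such that
\[ \sum_x\frac{(f,\theta_x)}{|\Aut(x)|}\,\theta_x=\Lambda(f)\,f, \]
where $(\cdot,\cdot)$ is the Petersson product. For even $m$, M\"uller \cite[Section 6]{Mu} showed that the operator on the left is an explicit multiple of $\sum_\nu T(\nu^2)\nu^{2-2k}$. For a Hecke eigenform, $\Lambda(f)$ is thus a special value of the standard $L$-function up to an explicit factor.

By Theorem \ref{thm:main} we have $\Lambda(f)\neq0$. The function $x\mapsto(f,\theta_x)/\Lambda(f)$ is the unique preimage of $f$ under the rational map $F\mapsto\sum F(x)\theta_x/|\Aut(x)|$ that is orthogonal to the kernel. So its values are algebraic, and so are the ratios $(g,f)/(f,f)$ for $g\in\mathrm M$.

Let $\cO\subset\overline\Q$ be a valuation ring above $p$. Choose $\eta_f$ such that $g\mapsto\eta_f(g,f)/(f,f)$ maps $\mathrm M\otimes\cO$ onto $\cO$. If $f$ is primitive in $\mathrm M\otimes\cO$, then $\eta_f$ is its congruence number. Let $F_f$ be the theta lift of this functional.

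\begin{cor}
\begin{enumerate}
\item[(i)] The theta lift $\operatorname{Hom}(\mathrm M,A)\to A^{\mathcal X}$ is injective for every $\Z[1/6]$-module $A$. In particular $F_f$ has non-zero reduction if $p\geq5$.
\item[(ii)] Let $p>m+1$ and $c\in\cO$. Then $F_f$ is congruent modulo $c$ to an $\cO$-valued function orthogonal to $F_f$ if and only if $c$ divides $\eta_f^2\,\Lambda(f)/(f,f)$.
\end{enumerate}
\end{cor}
\begin{proof}
The $\theta_x$ span $\mathrm M[1/6]$ by Theorem \ref{thm:main}, which gives (i). The numbers $(f,\theta_x)$ are real, so $[F_f,F_f]=\eta_f^2\Lambda(f)/(f,f)$. For $p>m+1$ the orders $|\Aut(x)|$ are prime to $p$. If $F'\equiv F_f\bmod c$ is orthogonal to $F_f$, then $c$ divides $[F_f,F_f-F']=[F_f,F_f]$. Conversely, by (i) there is an $\cO$-valued function $F''$ with $[F_f,F'']=1$. Then $F_f-[F_f,F_f]F''$ is orthogonal to $F_f$ and congruent to it modulo $[F_f,F_f]$.
\end{proof}

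\end{document}
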